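# Cohomology of $p$-adic affinoids in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmez, Dospinescu and Nizioł described the $p$-adic pro-étale cohomology of an affinoid curve in terms of principal units and separated Hyodo–Kato cohomology. They asked whether this extends to higher dimension, with Milnor symbols in place of units. We prove such a description for every smooth affinoid and every degree, after saturating the symbols in motivic cohomology. The saturation can be omitted in degree 1 and in the case of good reduction, but not in general. We also show that the separated de Rham cohomology in degree $r$ is finite-dimensional for all smooth affinoids of dimension $d$ if and only if $r\le 1$ or $r\ge d$.

## Introduction

Let $k$ be a countable algebraically closed field of characteristic $p$. Put $W=W(k)$ and $\breve C=W[1/p]$, and let $C$ be the completed algebraic closure of $\breve C$ (for instance $\mathbf C_p$). All affinoids are smooth over $C$.

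### 0.1. $p$-adic pro-étale cohomology

For an affinoid $Y$, let $\mathcal O(Y)^{**}$ be the group of $f$ with $f-1$ topologically nilpotent. Let $K_r^M(Y)^{++}$ be the subgroup of $K_r^M(\mathcal O(Y))$ generated by the symbols with all entries in $\mathcal O(Y)^{**}$. Consider the sequence

$$0\to \mathbf Q_p\widehat\otimes K_r^M(Y)^{++}\to H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))\to (\mathbf B_{\rm st}^+\otimes_{\breve C} H^r_{\rm HK}(Y)^{\rm sep})^{N=0,\varphi=p^r}\to 0. \tag{$*$}$$

For $\dim Y=r=1$, it is exact and $H^1_{\rm HK}(Y)^{\rm sep}$ is finite-dimensional [CDN, Th. 0.1, Rem. 0.2]. Its exactness for $r\le\dim Y$ is suggested in [CDN, Rem. 0.3], and again in [CN5, Rem. 3.3].

#### 0.1.1. Arbitrary affinoids

Let $H^r_{\mathcal M}(Y)=H^r(\operatorname{Spec}\mathcal O(Y),\mathbf Z(r))$ be motivic cohomology. Let $H^r_{\mathcal M}(Y)^{++}$ be the group of its elements $x$ such that some $p^nx$ comes from $K_r^M(Y)^{++}$. Writing $E^\wedge=\operatorname{Ext}^1(\mathbf Q_p/\mathbf Z_p,E)$ for the derived completion of a group $E$, set
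$${\rm Symb}^r(Y)^{++}=\big(H^r_{\mathcal M}(Y)^{++}\big)^\wedge[1/p].$$

**Theorem 0.1.** *Let $Y$ be an affinoid of any dimension and let $r\ge1$. There is a functorial exact sequence*
$$0\to {\rm Symb}^r(Y)^{++}\to H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))\to (\mathbf B_{\rm st}^+\widehat\otimes_{\breve C} H^r_{\rm HK}(Y)^{\rm sep})^{N=0,\varphi=p^r}\to 0 .$$
*The image of the first map is the closure of the $\mathbf Q$-span of the symbols $\{u_1,\dots,u_r\}$, with $u_i\in\mathcal O(Y)^{**}$.*

**Remark 0.2.** (i) We have $H^1_{\mathcal M}(Y)^{++}=\mathcal O(Y)^{**}$, so ${\rm Symb}^1(Y)^{++}=\mathbf Q_p\widehat\otimes\mathcal O(Y)^{**}$. Our field $C$ is somewhat less general than that of [CDN], because we use the comparison theorem of [CN3].

(ii) For Stein spaces and overconvergent affinoids there is a sequence with left term $\Omega^{r-1}/\operatorname{Ker}d$ and without separated quotients [CN4]. Bosco [Bos] conjectured its analogue for affinoids and proved it for curves. We neither use nor prove that conjecture.

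#### 0.1.2. Milnor symbols

The next theorem answers the question about $(*)$.

**Theorem 0.3.** (i) *The sequence $(*)$ is exact if $r=1$.*

(ii) *It is exact for all $r\geq 1$ if $Y$ has good reduction $\overline Y$. In that case, for every $p$, there is an exact sequence*
$$0\to \mathbf Z_p\widehat\otimes K_r^M(Y)^{++}\to H^r(Y,\mathbf Z_p(r))\to W\Omega^r_{\log}(\overline Y)\to0 .$$

(iii) *If $2\le r\le d$, there is an affinoid $Y$ of dimension $d$ such that $H^r_{\rm HK}(Y)^{\rm sep}=0$, while $\mathbf Q_p\widehat\otimes K_r^M(Y)^{++}\to H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))^{\rm sep}$ is not surjective.*

For $r=d=2$, the example is the product of an annulus and a disc.

#### 0.1.3. Finiteness

The Hyodo–Kato isomorphism gives $C\widehat\otimes H^r_{\rm HK}(Y)^{\rm sep}\cong H^r_{\rm dR}(Y)^{\rm sep}$. The completed tensor product in Theorem 0.1 cannot be avoided.

**Theorem 0.4.** *The space $H^r_{\rm dR}(Y)^{\rm sep}$ is finite-dimensional for every affinoid $Y$ of dimension $d$ if and only if $r\le1$ or $r\ge d$.*

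**Remark 0.5.** (i) Overconvergent de Rham cohomology is finite-dimensional [GK]. So there is a threefold with closed 2-forms that are not limits of closed overconvergent forms.

(ii) The case $r=d$ is easy. Finiteness also holds in every degree for good reduction, a situation studied by Caro and D'Addezio [CD]. We claim no novelty for these two cases.

### 0.2. Proofs

Theorem 0.1 starts from the syntomic comparison theorem. The main point is that the Frobenius eigenspace attached to the closure of $0$ in $H^r_{\rm HK}(Y)$ has zero separated quotient. This follows from the nilpotence of $p^r\varphi^{-1}$ on torsion classes.

For good reduction, we pass to the local ring $\mathcal O_C+\mathfrak m_C\mathcal O^+(Y)$ by excision. There we apply the theorem of Lüders and Morrow [LM], which builds on Bloch–Kato [BK].

For the negative part of Theorem 0.4, we build a threefold on which closed 2-forms encode solutions of $\varphi^*\omega=\omega+df$ on the unit circle. There are infinitely many independent solutions, and continuous linear forms detect them.

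### 0.3. Some notation and definitions

We write $E^{\rm sep}$ for the quotient of $E$ by the closure of $0$, and $\mathbf Z_p\widehat\otimes E=\varprojlim E/p^n$ for an abstract group $E$. The cohomology of a complex of Banach spaces has the quotient topology. A Banach space over $\breve C$ has an orthonormal basis, so tensoring with it commutes with $H^r(-)^{\rm sep}$.

The group $H^r(Y,\mathbf Z_p(r))$ is the cohomology of ${\rm R}\varprojlim{\rm R}\Gamma(Y,\mathbf Z/p^n(r))$. Its image is an open lattice defining the topology of $H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))$. We denote by
$${\rm dlog}:H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))\to H^r_{\rm pro\acute et}(Y,\widehat{\mathcal O}(r))=\Omega^r(Y)$$
the Hodge–Tate map. It is multiplicative and sends the Kummer class of $u$ to $du/u$ [Sch, §3]. It is continuous when $Y$ has good reduction [BMS1, Th. 8.3].

Finally, $\mathbf B$ is the closed unit disc, $\mathbf T$ is the circle $|q|=1$, and $\tilde p=[p^\flat]\in\mathbf A_{\rm inf}$.

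## 1. Syntomic cohomology of affinoids

In this chapter we compute the quotient of pro-étale cohomology by the closure of the image of the exponential (Corollary 1.7).

### 1.1. The basic comparison theorem

**Theorem 1.1** (Colmez–Nizioł [CN2, §4], [CN3, §§4–6]). *To a smooth rigid variety $X$ over $C$ is functorially attached a complex ${\rm R}\Gamma_{\rm HK}(X)$ over $\breve C$, with operators $\varphi$ and $N$. It satisfies étale hyperdescent, and it is the rational log-crystalline cohomology of the special fibre when $X$ has a semistable model. There are functorial strict quasi-isomorphisms $C\widehat\otimes{\rm R}\Gamma_{\rm HK}(X)\simeq{\rm R}\Gamma_{\rm dR}(X)$ and*
$$\tau_{\le r}{\rm R}\Gamma_{\rm pro\acute et}(X,\mathbf Q_p(r))\simeq\tau_{\le r}\Big[[\mathbf B_{\rm st}^+\widehat\otimes{\rm R}\Gamma_{\rm HK}(X)]^{N=0,\varphi=p^r}\to{\rm R}\Gamma_{\rm dR}(X/\mathbf B_{\rm dR}^+)/F^r\Big].$$

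Brackets denote mapping fibres. The operator $N$ is nilpotent (see [Bos, Lemma 3.3]). Hence sending $\log\tilde p$ to $0$ identifies $[\mathbf B_{\rm st}^+\widehat\otimes-]^{N=0}$ with $\mathbf B_{\rm cris}^+\widehat\otimes-$, compatibly with $\varphi$. For a complex $M$ with a Frobenius, put
$${\rm HK}_r(M)=\big[\mathbf B_{\rm cris}^+\widehat\otimes M\xrightarrow{\,1-p^{-r}\varphi\,}\mathbf B_{\rm cris}^+\widehat\otimes M\big].$$

If $Y$ is affinoid, ${\rm R}\Gamma_{\rm dR}(Y/\mathbf B_{\rm dR}^+)/F^r$ has a finite filtration with graded pieces $\mathcal O(Y)\to\cdots\to\Omega^j(Y)$, for $j<r$. So its $H^r$ vanishes and its $H^{r-1}$ is a quotient of $\Omega^{r-1}(Y)$. We obtain an exact sequence
$$\Omega^{r-1}(Y)\xrightarrow{\exp}H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))\to H^r\big({\rm HK}_r({\rm R}\Gamma_{\rm HK}(Y))\big)\to0. \tag{1.2}$$
The surjection is continuous, and it is open by the open mapping theorem.

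### 1.2. Frobenius eigenspaces

A *complex of height $r$* is a bounded complex $M$ of torsion-free, $p$-adically complete $W$-modules with a semilinear endomorphism $\varphi$, such that $\varphi$ is bijective on $M[1/p]$ and $\psi=p^r\varphi^{-1}$ preserves $M$.

Let $Q=\mathbf A_{\rm inf}/\tilde p^{\,r+1}$ and $Q'=\mathbf A_{\rm inf}/\tilde p^{\,(r+1)/p}$. Let $\pi:Q\to Q'$ be the projection and $J$ its kernel. These modules are torsion-free and complete, and $\varphi:Q'\to Q$ is bijective.

**Lemma 1.3.** *Let $M$ be of height $r$. If $\psi$ is locally nilpotent on $H^*(M/p)$, then ${\rm HK}_r(M)$ is strictly quasi-isomorphic to $(J\widehat\otimes M)[1/p]$.*

*Proof.* We first discard high divided powers, as is usual in syntomic computations (cf. [CN1]). The ring $\mathbf A_{\rm cris}$ is the completion of $\mathbf A_{\rm inf}[\tilde p^n/n!]$, so there is a continuous surjection $\mathbf B_{\rm cris}^+\to Q[1/p]$. Its kernel has as a lattice the set $I$ of sums $\sum_{n>r}a_n\tilde p^n/n!$, with $a_n\to0$ in $\mathbf A_{\rm inf}$. Since $v_p((pn)!/n!)=n$, we have $\varphi(I)\subset p^{r+1}I$. Thus $1-p^{-r}\varphi$ is invertible on $I\widehat\otimes M$, and we may replace $\mathbf B_{\rm cris}^+$ by $Q[1/p]$.

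Composing with the rational isomorphism $\varphi^{-1}\otimes\psi$ then identifies ${\rm HK}_r(M)$, up to sign, with $[\delta][1/p]$, where
$$\delta=\pi\otimes1-\varphi^{-1}\otimes\psi:\ Q\widehat\otimes M\to Q'\widehat\otimes M .$$
Choose a $W$-linear section $s$ of $\pi$, so that $Q=J\oplus s(Q')$. We have $\delta\circ(s\otimes1)=1-\varphi^{-1}s\otimes\psi$. The cohomology of $(Q'\widehat\otimes M)/p$ is $Q'/p\otimes_kH^*(M/p)$, on which $\varphi^{-1}s\otimes\psi$ is locally nilpotent. So $\delta\circ(s\otimes 1)$ is a quasi-isomorphism modulo $p$, hence a quasi-isomorphism by completeness. The projection $[\delta]\to J\widehat\otimes M$ therefore has acyclic kernel. ∎

### 1.3. The separated quotient

Let $Z$ be affine and log smooth of Cartier type over the log point. We use the following properties of its de Rham–Witt complex $W\omega^\bullet(Z)$ [HK, §4].

- It is torsion-free and complete, and it computes log-crystalline cohomology.
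- We have $FV=VF=p$ and $FdV=d$, and $\varphi=p^jF$ in degree $j$.
- The map $W\omega^\bullet/p\to\omega^\bullet$ is a quasi-isomorphism, under which $F$ induces the inverse Cartier isomorphism.

If $dx$ is divisible by $p$, the last property gives $x=Fy+pz+dw=F(y+Vz+dVw)$. Hence
$$dx\in pW\omega^{j+1}\ \Longrightarrow\ x\in FW\omega^j. \tag{1.4}$$

**Lemma 1.5.** *Let $Z_\bullet$ be a simplicial object of such log schemes, given in degrees $\le r+1$, and let $M=\tau_{\le r}{\rm Tot}\,W\omega^\bullet(Z_\bullet)$. Then $M$ is of height $r$, the operator $\psi$ vanishes on $H^i(M/p)$ for $i<r$, and $\psi^n$ kills $H^r(M)[p^n]$.*

*Proof.* On $W\omega^j$ with $j<r$, we have $\psi=p^{r-1-j}V$. The component in $W\omega^r(Z_0)$ of an element of $M^r$ is closed, and $\psi=F^{-1}$ is integral on it by (1.4). So $M$ is of height $r$.

Let $x\in M^i$, with $i<r$ and $dx$ divisible by $p$. On the components with $j\le r-2$, the operator $\psi$ is divisible by $p$. A component with $j=r-1$ lies in $W\omega^{r-1}(Z_0)$ and has differential divisible by $p$. It is therefore of the form $Fy$, and $\psi Fy=py$. Hence $\psi x\in pM^i$.

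Finally, if $px=dy$ with $x\in M^r$, then $\psi y=pz$, so $\psi x=dz$. Thus $\psi$ kills $H^r(M)[p]$, and the last claim follows by induction. ∎

Choose an étale hypercovering of $Y$ by affinoids with semistable models. Its terms of degree $\le r+1$ descend to a finite extension of $\breve C$, and their special fibres give a $Z_\bullet$ as above. By Theorem 1.1, $M[1/p]$ represents $\tau_{\le r}{\rm R}\Gamma_{\rm HK}(Y)$. In particular $H^r({\rm HK}_r(M))$ is the last term of (1.2).

**Proposition 1.6.** *The natural map $H^r({\rm HK}_r(M))\to(\mathbf B_{\rm cris}^+\widehat\otimes H^r_{\rm HK}(Y)^{\rm sep})^{\varphi=p^r}$ is surjective, and its kernel is the closure of $0$.*

*Proof.* Let $B\subset M^r$ be the preimage of the torsion of $H^r(M)$, and let $\overline B$ be its closure. Then $L=M^r/\overline B$ is torsion-free and complete, and $L[1/p]=H^r_{\rm HK}(Y)^{\rm sep}$.

Let $M'\subset M$ be the subcomplex obtained by replacing $M^r$ with $\overline B$. It is of height $r$. We have $H^i(M'/p)=H^i(M/p)$ for $i<r$, and $H^r(M'/p)$ is a quotient of the torsion of $H^r(M)$. By Lemma 1.5, $M'$ satisfies the hypothesis of Lemma 1.3.

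It follows that $H^{r+1}({\rm HK}_r(M'))=0$. Moreover $0$ is dense in $H^r({\rm HK}_r(M'))$, because $dM^{r-1}[1/p]$ is dense in $\overline B[1/p]$. The result follows from the exact sequence
$$H^r({\rm HK}_r(M'))\to H^r({\rm HK}_r(M))\to(\mathbf B_{\rm cris}^+\widehat\otimes L)^{\varphi=p^r}\to0,$$
whose last term is a Banach space. ∎

Combining this with (1.2) gives:

**Corollary 1.7.** *The natural map $H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))\to(\mathbf B_{\rm st}^+\widehat\otimes H^r_{\rm HK}(Y)^{\rm sep})^{N=0,\varphi=p^r}$ is surjective. Its kernel is the closure of $\exp(\Omega^{r-1}(Y))$.*

## 2. Symbols

In this chapter we express the kernel in Corollary 1.7 in terms of symbols, and prove Theorems 0.1 and 0.3.

### 2.1. Symbols and the exponential

**Lemma 2.1.** *The space $\exp(\Omega^{r-1}(Y))$ is the $\mathbf Q$-span of the image of $K_r^M(Y)^{++}$.*

*Proof.* Let $\Delta$ be the open polydisc $|T_i-1|<1$ of dimension $r$, viewed as a multiplicative group. Its higher Hyodo–Kato cohomology vanishes, and $\exp$ induces an isomorphism $\Omega^{r-1}(\Delta)/\operatorname{Ker}d\cong H^r_{\rm pro\acute et}(\Delta,\mathbf Q_p(r))$ [CN4].

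Write $\{T_1,\dots,T_r\}=\exp\xi$. This symbol is invariant under translations, since constants have trivial Kummer class. So $d\xi$ is invariant, and $d\xi=c\bigwedge_i{\rm dlog}\,T_i$ with $c\in C$. We have $c\ne0$, since the symbol has nonzero Hodge–Tate image. Pulling back along $(u_1,\dots,u_r):Y\to\Delta$ gives
$$\{u_1,\dots,u_r\}=\exp\big(c\log u_1\cdot{\rm dlog}\,u_2\wedge\cdots\wedge{\rm dlog}\,u_r\big).$$
The forms ${\rm dlog}\,u_2\wedge\cdots\wedge{\rm dlog}\,u_r$ generate $\Omega^{r-1}(Y)$ over $\mathcal O(Y)$. Every function on $Y$ is of the form $p^{-n}c\log u_1$. The lemma follows. ∎

*Proof of Theorem 0.1.* The ring $\mathcal O(Y)$ is regular, hence a filtered colimit of smooth $\mathbf Q$-algebras. By the Beilinson–Lichtenbaum conjecture, proved in [Vo], its motivic cohomology with coefficients $\mathbf Z/p^n(r)$ agrees with its étale cohomology in degrees $\le r$. The latter is the étale cohomology of $Y$ [Hu, Cor. 3.2.2]. Passing to the derived limit, we get
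$$0\to H^r_{\mathcal M}(Y)^\wedge\to H^r(Y,\mathbf Z_p(r))\to T_pH^{r+1}(\operatorname{Spec}\mathcal O(Y),\mathbf Z(r))\to0 .$$

Put $E=H^r_{\mathcal M}(Y)^{++}$. The group $H^r_{\mathcal M}(Y)/E$ has no $p$-torsion, so $E^\wedge$ injects into $H^r_{\mathcal M}(Y)^\wedge$, with torsion-free cokernel. A Tate module is torsion-free too. Therefore $H^r(Y,\mathbf Z_p(r))/E^\wedge$ is derived complete and torsion-free, hence $p$-adically separated.

Thus $E^\wedge[1/p]$ is a closed subspace of $H^r_{\rm pro\acute et}(Y,\mathbf Q_p(r))$. Since $E^\wedge/p^n=E/p^n$, it is the closure of the span of the symbols. Lemma 2.1 and Corollary 1.7 finish the proof. ∎

Theorem 0.3(i) follows from Remark 0.2(i) and Proposition 3.2 below.

### 2.2. The case of good reduction

Assume that $A=\mathcal O^+(Y)$ is the completion of a smooth $\mathcal O_C$-algebra. Put $I=\mathfrak m_CA$, $\overline A=A/I$ and $R=\mathcal O_C+I$. The ring $R$ is $p$-adically complete and local, with residue field $k$, and $1+I=\mathcal O(Y)^{**}$.

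We use the syntomic complexes $\mathbf Z/p^n(r)(-)$ of $p$-complete rings [BMS2], [AMMN, §5], and the following results.

- (a) The symbol map $K_r^M(R)/p^n\to H^r(\mathbf Z/p^n(r)(R))$ is bijective [LM, Th. 0.4].
- (b) The complex $\mathbf Z/p^n(r)(k)$ vanishes. Hence $\mathbf Z/p^n(r)(R)$ is concentrated in degrees $\le r$, by henselian rigidity [AMMN, Th. 5.2].
- (c) We have $\mathbf Z/p^n(r)(\overline A)={\rm R}\Gamma_{\rm \acute et}(\overline Y,W_n\Omega^r_{\log})[-r]$ [BMS2, §8].
- (d) We have $H^r(\mathbf Z/p^n(r)(A))=H^r(Y,\mathbf Z/p^n(r))$, compatibly with symbols [BMS2, Th. 10.1], [BL, §8.3].

**Lemma 2.2.** *There is a fibre sequence $\mathbf Z/p^n(r)(R)\to\mathbf Z/p^n(r)(A)\to\mathbf Z/p^n(r)(\overline A)$.*

*Proof.* By (b), we must show that $\mathbf Z/p^n(r)$ takes the square formed by $R,A,k,\overline A$ to a cartesian square. This functor is the fibre of a map between two steps of the complete Nygaard filtration. The graded pieces of that filtration are finite extensions of shifts of the completed $\wedge^jL_{-/\mathcal O_C}$. So it suffices to treat $\wedge^jL_{-/\mathcal O_C}$.

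Since $k\otimes^L_{\mathcal O_C}k=k$, we have $L_{k/\mathcal O_C}=0$. By base change, the fibres of the maps induced by $R\to k$ and $A\to\overline A$ are $\mathfrak m_C\otimes\wedge^jL_{R/\mathcal O_C}$ and $\mathfrak m_C\otimes\wedge^jL_{A/\mathcal O_C}$. For $j=0$, both are $I$.

For $j\geq 1$, take a simplicial resolution $P_\bullet\to A$ by polynomial algebras. Then $P'_\bullet=\mathcal O_C+\mathfrak m_CP_\bullet$ is a resolution of $R$, by flatness of $\mathfrak m_C$. If $P=\mathcal O_C[X_i]$, then $P'$ is the filtered union of the polynomial algebras $\mathcal O_C[\epsilon X_i]$, for $\epsilon\in\mathfrak m_C$. Hence $\Omega^j_{P'}=\mathfrak m_C\Omega^j_P$, and the two fibres agree. ∎

Let $K^{++}\subset K_r^M(R)$ be the subgroup generated by the symbols with all entries in $1+I$.

**Lemma 2.3.** *We have $K^{++}/p^n=K_r^M(R)/p^n$.*

*Proof.* The kernel of $K_r^M(R)\to K_r^M(k)$ is generated by the symbols with one entry in $1+I$. We claim that it equals $K^{++}$. By induction on the number of entries outside $1+I$, it suffices to treat $\{\lambda,u\}$ with $\lambda\in R^*$ and $u\in1+I$.

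Write $u=1-\lambda bc$ with $b,c\in I$. We use Dennis–Stein symbols in $K_2(R)=K_2^M(R)$ [We, III.5.11]:
$$\{\lambda,u\}=\langle\lambda,bc\rangle=\langle\lambda b,c\rangle+\langle\lambda c,b\rangle,\qquad \langle x,y\rangle=\Big\{-\tfrac{1-x}{1-y},\tfrac{1-xy}{1-y}\Big\}\quad(x,y\in I).$$
As $\{-1,v\}=\{v,v\}$, the claim follows. Finally, $K_r^M(k)$ is uniquely $p$-divisible because $k$ is perfect, and this gives the lemma. ∎

*Proof of Theorem 0.3(ii).* The two lemmas and (a)–(d) give an exact sequence
$$0\to K^{++}/p^n\to H^r(Y,\mathbf Z/p^n(r))\to W_n\Omega^r_{\log}(\overline Y)\to0 .$$
The injection factors through the surjection $K^{++}/p^n\to K_r^M(Y)^{++}/p^n$, which is therefore bijective.

The groups $W_n\Omega^j_{\log}(\overline Y)$ are finite, by dévissage from the case $n=1$ (see §3.1). The same sequence in degree $r-1$ thus shows that the $H^{r-1}(Y,\mathbf Z/p^n(r))$ satisfy the Mittag-Leffler condition; for $r=1$ this is clear. Passing to the limit gives the integral exact sequence.

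Its last term is torsion-free and separated, being contained in $W\Omega^r(\overline Y)$. So $\mathbf Q_p\widehat\otimes K_r^M(Y)^{++}$ is closed, and it is the closure of the span of the symbols. Theorem 0.1 and Proposition 3.1 now give $(*)$. ∎

### 2.3. The case of an annulus

*Proof of Theorem 0.3(iii).* Take
$$Y=\{|p|\le|T_1|\le|p|^{-1}\}\times\mathbf T^{r-2}\times\mathbf B^{d-r+1}.$$
Let $T_2,\dots,T_{r-1}$ be the coordinates of the circles and $z$ that of the first disc. The de Rham complex is a completed direct sum of finite-dimensional subcomplexes, indexed by monomials. Those of nonzero weight are acyclic, and that of weight $0$ has no term of degree $r$. Hence $H^r_{\rm dR}(Y)^{\rm sep}=0$, and so $H^r_{\rm HK}(Y)^{\rm sep}=0$.

Let $Y_0\subset Y$ be the locus $|T_1|=1$, which has good reduction. Define ${\rm Res}:\Omega^\bullet(Y_0)\to\Omega^{\bullet-r+1}(\mathbf B)$ by taking residues in $T_1,\dots,T_{r-1}$ and setting the disc coordinates other than $z$ equal to $0$. This map commutes with $d$ up to sign and preserves integral forms.

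Let $f\in\mathcal O(Y)^{**}$. Its coefficient of $T_1^n$, for $n\neq0$, has norm at most $|p|^{|n|}$. So on $Y_0$ we have $f=f_0(1+pg)$, where $f_0$ is a principal unit independent of $T_1$ and $g\in\mathcal O^+(Y_0)$. As $\log(1+pg)$ is integral, the image under ${\rm dlog}$ of a symbol of principal units is a form without $dT_1$ plus the differential of an integral form. Therefore ${\rm Res}\circ{\rm dlog}$ maps $K_r^M(Y)^{++}$ into $d\mathcal O^+(\mathbf B)$. Since $\mathcal O^+(\mathbf B)$ is complete, it maps $\mathbf Q_p\widehat\otimes K_r^M(Y)^{++}$ into $d\mathcal O(\mathbf B)$.

We now adapt an example from [CDN, Rem. 0.2(iv)]. Choose distinct primes $a_n\ne p$ and elements $\epsilon_n$ with $\epsilon_n^{p^n}=p$. Put
$$\kappa=\prod_{n\ge1}(1+\epsilon_nz^{a_n})^{p^n}\in\mathbf Z_p\widehat\otimes\mathcal O(\mathbf B)^{**}.$$
The coefficient of $z^{a_np^n}$ in the formal primitive of ${\rm dlog}\,\kappa$ is $\pm p$, so ${\rm dlog}\,\kappa$ is not exact on $\mathbf B$. But ${\rm Res}\circ{\rm dlog}$ sends $\{T_1,\dots,T_{r-1}\}\cup\kappa$ to $\pm{\rm dlog}\,\kappa$. As ${\rm Res}\circ{\rm dlog}$ is continuous, this class is not in the image of $\mathbf Q_p\widehat\otimes K_r^M(Y)^{++}$, even modulo the closure of $0$. ∎

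## 3. Finiteness of separated de Rham cohomology

In this chapter, which is independent of the previous one, we prove the positive part of Theorem 0.4. We may assume $Y$ connected. By Elkik's theorem [El], $Y$ is the generic fibre of the completion of $\mathcal X\otimes\mathcal O_C$. Here $\mathcal X$ is an affine flat scheme of finite type over the ring of integers of a finite extension of $\breve C$, with smooth and geometrically connected generic fibre.

### 3.1. Top degree and good reduction

**Proposition 3.1.** *The space $H^r_{\rm dR}(Y)^{\rm sep}$ is finite-dimensional if $r=\dim Y$ or if $Y$ has good reduction.*

*Proof.* In top degree all forms are closed, so the finite-dimensional space $H^r_{\rm dR}(\mathcal X_C)$ has dense image.

For good reduction we follow the argument for curves in [CDN, §5.3]. Let $Z_\infty\subset\Omega^r(\overline Y)$ consist of the forms on which all iterates of the Cartier operator are defined. Let $B_\infty$ consist of those killed by some iterate.

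The Cartier operator divides logarithmic pole orders along the boundary of a normal compactification by $p$. So every orbit in $Z_\infty$ ends in a fixed finite-dimensional stable subspace. It follows that $Z_\infty/B_\infty$ is finite-dimensional and that $\Omega^r_{\log}(\overline Y)$ is finite.

Let $\breve Y$ be a smooth formal lift of $\overline Y$ over $W$. Closed forms on $\breve Y$ reduce into $Z_\infty$, and every element of $B_\infty$ lifts to a form with torsion class [Il, 0.2.3.13]. Hence the quotient of $H^r_{\rm dR}(\breve Y)$ by the closure of its torsion has finite-dimensional reduction modulo $p$. Being complete, it has finite rank. ∎

### 3.2. Degree one

**Proposition 3.2.** *The space $H^1_{\rm dR}(Y)^{\rm sep}$ is finite-dimensional for every affinoid $Y$.*

*Proof.* After a finite extension of the base, there is an alteration $\mathcal X'\to\mathcal X$ with $\mathcal X'$ strictly semistable [dJ, Th. 6.5]. It induces a proper map $Y'\to Y$.

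Suppose that the class of a closed 1-form $\omega$ on $Y$ lies in the closure of $0$ in $H^1_{\rm dR}(Y')$. On a finite affinoid cover of $Y'$ there are then functions $f_{i,n}$ with $df_{i,n}\to\omega$ and $f_{i,n}-f_{j,n}\to0$. The Čech complex of $\mathcal O_{Y'}$ is strict by Kiehl's finiteness theorem, so we can arrange that the $f_{i,n}$ glue. Taking traces shows that $\omega$ is a limit of exact forms on $Y$. It therefore suffices to treat $Y'$.

Let $Z$ be the special fibre of $\mathcal X'$. It is reduced, and proper over the affine scheme $\mathcal X_k$. Put $H=H^1(Z,W\omega^\bullet)$. By Theorem 1.1, it suffices to find a submodule $H_0$ of finite corank contained in the closure of the torsion of $H$. We compute $H$ by a Čech complex, so that Lemma 1.5 applies with $r=1$.

*Step 1: Witt vector cohomology.* For any $k$-scheme $Z'$, the operator $V$ is injective on $H^1(Z',W\mathcal O)$, with cokernel contained in $H^1(Z',\mathcal O)$. Also $H^1(Z',W\mathcal O)$ is $V$-adically separated. Both facts follow from the surjectivity of restriction maps on global Witt vectors.

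Choose a finite set $\Sigma$ of closed points of $\mathcal X_k$ meeting the closure of each associated point of the finite module $H^1(Z,\mathcal O)$. Let $Z_s$ be the fibre at $s$ and $Z_s^{(a)}$ its infinitesimal neighbourhoods. By the theorem on formal functions, $H^1(Z,\mathcal O)$ injects into $\prod_{s\in\Sigma,\,a}H^1(Z_s^{(a)},\mathcal O)$. The two facts above give the same injectivity for $W\mathcal O$.

Since $Z_s$ is proper, $H^1(Z_s,W\mathcal O)$ has finite rank and its torsion is killed by some $p^c$ (see [BBE, Prop. 2.10] and its proof). As $V$ is injective, this torsion is killed by $F^c$.

*Step 2: definition of $H_0$.* Choose a dense smooth affine open $U\subset Z$. Let $H_0$ consist of the $x\in H$ such that:

- $x|_U$ lies in the closure of the torsion of $H^1(U,W\omega^\bullet)$;
- the image of $x$ in $H^1(Z_s,W\mathcal O)$ is torsion for all $s\in\Sigma$.

Then $H_0$ is stable under $\psi$. The quotient $H/H_0$ is torsion-free of finite rank, by Proposition 3.1 and Step 1.

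*Step 3: $\psi$ is topologically nilpotent on $H_0$.* Let $x\in H_0$. By Lemma 1.5, $\psi^nx|_U$ is divisible by $p$ for $n$ large. So the image of $\psi^nx$ in $H^0(Z,\mathcal H^1(\omega^\bullet))\cong\omega^1(Z)$ vanishes on $U$, hence everywhere.

We can then represent $\psi^nx$ by a Čech cocycle $(x_1,x_0)$ whose 1-form part $x_1$ is divisible by $p$. Then $dx_0$ is divisible by $p$, and (1.4) shows that $(F^{-1}x_1,Vx_0)$ is divisible by $p$. Thus $\psi^{n+1}x\in pH\cap H_0=pH_0$. Iterating, for each $m$ we find $n$ and $y\in H_0$ with
$$\psi^nx=p^my. \tag{3.3}$$

*Step 4: conclusion.* In $H^1(Z,W\mathcal O)$, relation (3.3) reads $V^n\bar x=V^mF^m\bar y$. Fix $s$ and $a$. We have $F^c\bar y=0$ on $Z_s$. For $m$ large, $F^{m-c}$ on $Z_s^{(a)}$ factors through $Z_s$. So $F^m\bar y$ vanishes on $Z_s^{(a)}$, and hence so does $\bar x$. By Step 1, $\bar x=0$.

Every element of $H_0$ is therefore the class of a global closed 1-form. On such forms $\varphi=pF$. Applying $\varphi^n$ to (3.3) gives $p^n(x-p^mF^ny)=0$. Since $m$ is arbitrary, $x$ lies in the closure of the torsion. ∎

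## 4. An affinoid with infinite-dimensional separated cohomology

In this chapter we construct an affinoid $Y$ of dimension 3 such that $H^2_{\rm dR}(Y)^{\rm sep}$ is infinite-dimensional. This completes the proof of Theorem 0.4. Indeed, for $2\le r<d$, residues and restriction exhibit this space as a direct summand of $H^r_{\rm dR}(Y\times\mathbf T^{r-2}\times\mathbf B^{d-r-1})^{\rm sep}$.

### 4.1. Construction

Let $S=\mathbf T^2$, with coordinates $x,y$, and put
$$u_1=xy,\qquad u_2=x^py,\qquad h=(x-1)(y-1)-p^2 .$$
The curve $D=\{h=0\}\subset S$ is smooth and close to the union of the axes $y=1$ and $x=1$. Going from one axis to the other along a level curve of $u_2$, and back along a level curve of $u_1$, induces $x\mapsto x^p$.

Let $X$ be a smooth projective curve of genus 2 whose stable reduction is a rational curve with two nodes. The tubes of the nodes are open annuli $\mathcal A_1,\mathcal A_2$. Choose a coordinate $s_i$ on $\mathcal A_i$ such that $\mathcal A_i$ contains the circle $|s_i|=1$. Residues at the nodes identify the sections of the dualizing sheaf of the reduction with $k^2$. By Nakayama's lemma there are $\theta_1,\theta_2\in H^0(X,\Omega^1)$ with ${\rm Res}_{\mathcal A_j}\theta_i=\delta_{ij}$.

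Choose a point $\infty$ outside the annuli, and a rational function $s_0$ identifying a small closed disc around $\infty$ with $\mathbf B$, with $s_0(\infty)=0$. Put $u_0=0$. The equations $s_j=u_j$, for $j=0,1,2$, define maps $P_j:S\to X$. We view them as disjoint sections of the scheme $X_{\mathcal O(S)}$.

Let $\mathbf Y$ be the affine scheme obtained from $X_{\mathcal O(S)}\setminus(P_1\cup P_2)$ by adjoining the sections of $h\,\mathcal O(P_0)$. Near $P_0$ it has equation $s_0t=h$, so it is smooth of dimension 3 over $C$. It contains the complement of the three sections.

Choose finitely many generators $f_i$ of $\mathcal O(\mathbf Y)$ over $\mathcal O(S)$. Let $Y\subset\mathbf Y^{\rm an}$ be the affinoid $|f_i|\le|p|^{-n}$, with $n$ so large that $Y$ contains the three circle bundles
$$\Gamma_j=\{|s_j-u_j|=|p|\}\subset S\times X .$$
Forms on $\mathbf Y$ are dense in the forms on $Y$.

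### 4.2. Residues

Write a form on $\Gamma_j$ as $\xi'+\xi''\wedge ds_j$, where $\xi'$ and $\xi''$ involve only $dx$ and $dy$. Let $\rho_j(\xi)$ be the coefficient of $(s_j-u_j)^{-1}$ in $\xi''$. This defines a continuous map $\rho_j:\Omega^\bullet(\Gamma_j)\to\Omega^{\bullet-1}(S)$. It commutes with $d$ and with left multiplication by forms on $S$.

**Lemma 4.1.** (i) *For every form $\xi$ on $Y$, we have $\sum_j\rho_j\xi=0$, and $\rho_1\xi+\rho_2\xi$ pulls back to $0$ on $D$.*

(ii) *There are continuous linear maps $\beta_1,\beta_2:\Omega^2(Y)^{d=0}\to\Omega^1(S)$ such that ${\rm dlog}\,u_i\wedge\rho_i\Omega=d\beta_i(\Omega)$.*

*Proof.* (i) By density we may take $\xi$ on $\mathbf Y$. The first assertion is then the residue theorem on the fibres. Over $D$, the inclusion of the complement of the sections into $\mathbf Y$ extends across $P_0$, by $t=0$. Hence $\rho_0\xi$ pulls back to $0$ on $D$.

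(ii) On $\Gamma_j$ we have $\theta_i=P_j^*\theta_i+dF_{ij}$, where $F_{ij}=\int_{u_j}^{s_j}\theta_i$ is analytic. By the choice of $\theta_i$, we also have $P_j^*\theta_i=\delta_{ij}\,{\rm dlog}\,u_i+dG_{ij}$ with $G_{ij}\in\mathcal O(S)$. Applying (i) to $\theta_i\wedge\Omega$ gives
$$0={\rm dlog}\,u_i\wedge\rho_i\Omega+d\sum_{j}\big(G_{ij}\,\rho_j\Omega+\rho_j(F_{ij}\Omega)\big).\qquad∎$$

### 4.3. Continuous linear forms

Let $\chi:\mathbf Z_p^*\to C$ be locally constant. Extend it to $\mathbf Z$ by $\chi(pa)=\chi(a)$ and $\chi(0)=0$. For $f=\sum f_aq^a\in\mathcal O(\mathbf T)$, put $\ell(f)=\sum f_a\chi(a)$.

A closed 1-form $\omega$ on $S$ is uniquely a constant combination of ${\rm dlog}\,x$ and ${\rm dlog}\,y$ plus a sum $\sum_{(a,b)\ne(0,0)}g_{a,b}\,d(x^ay^b)$. The $g_{a,b}$ need not be bounded. When the series converges, put
$$\Lambda(\omega)=\sum g_{a,b}\big(\chi(a)-\chi(b)\big).$$
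For $g\in\mathcal O(S)$ it converges, and
$$\Lambda(dg)=\ell(g(q,1))-\ell(g(1,q)). \tag{4.2}$$

**Lemma 4.3.** *Let $i\in\{1,2\}$. If $\omega$ is closed and ${\rm dlog}\,u_i\wedge\omega=d\beta$, then $\Lambda(\omega)$ converges and $|\Lambda(\omega)|\le c_\chi\|\beta\|$, with $c_\chi$ depending only on $\chi$.*

*Proof.* Write $u_i=x^ey$, with $e\in\{1,p\}$. Let $\beta_{a,b}$ be the component of $\beta$ of weight $(a,b)$. Comparing coefficients gives
$$|a-eb|\,|g_{a,b}|\le\max(|a|,|b|)\,\|\beta_{a,b}\|,$$
where all absolute values are $p$-adic. Suppose that $\chi|_{\mathbf Z_p^*}$ is constant on classes modulo $p^n$. If $\chi(a)\ne\chi(b)=\chi(eb)$, then
$$|a-eb|>|p|^n\max(|a|,|eb|)\ge|p|^{n+1}\max(|a|,|b|).$$
So $|g_{a,b}|\le|p|^{-n-1}\|\beta_{a,b}\|$ for every term that contributes to $\Lambda(\omega)$. ∎

Let $\mathbf T'=\{|q|=|q-1|=1\}$. We have $\mathcal O(\mathbf T')=\mathcal O(\mathbf T)\oplus\frac1{q-1}C\langle\frac1{q-1}\rangle$, and we extend $\ell$ by $0$ on the second summand. Put $q'=1+p^2/(q-1)$, so that $(q,q')$ and $(q',q)$ lie on $D$. Integration along short paths defines continuous maps $I_1,I_2:\Omega^1(S)\to\mathcal O(\mathbf T')$:
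$$I_1(\omega)=\int_{(q,1)}^{(q,q')}\omega\quad(x\text{ fixed}),\qquad I_2(\omega)=\int_{(1,q)}^{(q',q)}\omega\quad(y\text{ fixed}).$$
For a closed 2-form $\Omega$ on $Y$, put $\omega_i=\rho_i\Omega$ and
$$\lambda_\chi(\Omega)=\Lambda(\omega_1)+\Lambda(\omega_2)+\ell\big(I_1(\omega_1+\omega_2)\big)-\ell\big(I_2(\omega_1+\omega_2)\big).$$

**Proposition 4.4.** *The linear form $\lambda_\chi$ factors through $H^2_{\rm dR}(Y)^{\rm sep}$.*

*Proof.* It is defined and continuous by Lemmas 4.1(ii) and 4.3. If $\Omega=d\xi$, then $\omega_1+\omega_2=dg$, where $g=\rho_1\xi+\rho_2\xi$ vanishes on $D$ by Lemma 4.1(i). So $I_1(dg)=-g(q,1)$ and $I_2(dg)=-g(1,q)$. By (4.2), $\lambda_\chi(\Omega)=0$. ∎

### 4.4. Construction of classes

**Proposition 4.5.** *For every integer $a\ge1$ prime to $p$, there is a closed 2-form $\Omega_a$ on $Y$ such that $\lambda_\chi(\Omega_a)=-\chi(a)$ for all $\chi$.*

*Proof.* Put
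$$\omega=\sum_{j\ge0}d(q^{ap^j})\in\Omega^1(\mathbf T),\qquad\gamma_j=(x^{ap^j}-x^{ap^{j+1}})(y^{ap^j}-1).$$
Expanding and telescoping gives
$$u_1^*\omega-u_2^*\omega=d(x^a)+\sum_{j\ge0}d\gamma_j .$$
At each point of $D$, one of $|x-1|$ and $|y-1|$ is at most $|p|$. Hence $|\gamma_j|\le|p|^{j+1}$ on $D$, and $\sum\gamma_j$ converges in $\mathcal O(D)$. Extend the sum to $\gamma\in\mathcal O(S)$ and put $g=x^a+\gamma$. The form
$$\eta=u_1^*\omega-u_2^*\omega-dg=\sum_j d\gamma_j-d\gamma$$
pulls back to $0$ on $D$, so $\eta\in h\,\Omega^1(S)+\mathcal O(S)\,dh$.

For $i=1,2$, choose on $\mathbf T\times X$ a relative differential of the third kind with residue $1$ along $s_i=q$, residue $-1$ along $\mathbf T\times\{\infty\}$, and no other pole. It exists by Serre duality, since $\mathbf T$ is affinoid. We regard it as a 1-form, using the product structure. Let $\xi_i$ be its pullback under $u_i\times{\rm id}$, and set
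$$\Omega_a=u_1^*\omega\wedge\xi_1-u_2^*\omega\wedge\xi_2-d(g\,\xi_1).$$
The first two terms are pullbacks of 2-forms on a surface, so $\Omega_a$ is closed.

Near $P_0$, the form $\Omega_a$ differs from $-\eta\wedge ds_0/s_0$ by a regular form. The relation $s_0t=h$ gives
$$h\,\frac{ds_0}{s_0}=t\,ds_0,\qquad dh\wedge\frac{ds_0}{s_0}=dt\wedge ds_0 .$$
So $\Omega_a$ is regular on $\mathbf Y$. Its residues are $\omega_1=u_1^*\omega-dg$ and $\omega_2=-u_2^*\omega$, with sum $\eta$.

The forms $u_1^*\omega$ and $u_2^*\omega$ involve only the weights $(ap^j,ap^j)$ and $(ap^{j+1},ap^j)$, so $\Lambda$ kills them. By (4.2),
$$\Lambda(\omega_1)+\Lambda(\omega_2)=-\chi(a)-\ell(\gamma(q,1))+\ell(\gamma(1,q)).$$
The $\gamma_j$ vanish on both axes, and $\sum\gamma_j=\gamma$ on $D$. Hence $I_1(\eta)=\gamma(q,1)$ and $I_2(\eta)=\gamma(1,q)$. Adding up gives $\lambda_\chi(\Omega_a)=-\chi(a)$. ∎

Locally constant functions separate any finite set of integers prime to $p$. By Propositions 4.4 and 4.5, the classes of the $\Omega_a$ are linearly independent in $H^2_{\rm dR}(Y)^{\rm sep}$. This proves Theorem 0.4.
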